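\documentclass[12pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Concavity of Free Entropy in the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{1},X_{2},\ldots$ be free identically distributed variables of
finite variance. We show that the increasing sequence
\[
n\mapsto\chi\left(\frac{X_{1}+\cdots+X_{n}}{\sqrt{n}}\right)
\]
is concave, and that its increments form a convex sequence. The last
property fails for classical entropy, and the corresponding statement
of the next order fails for free entropy.
\end{abstract}
\maketitle

\section{Introduction.}

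For a probability measure $\nu$ on $\R$ of finite variance, Voiculescu
\cite{V93} defined the free entropy and the free Fisher information
\[
\chi(\nu)=\iint\log|x-x'|\,d\nu(x)d\nu(x')+\frac{3}{4}+\frac{1}{2}\log2\pi,
\qquad\Phi(\nu)=\frac{4\pi^{2}}{3}\int f^{3}dx.
\]
Here $f$ is the density of $\nu$, and $\Phi(\nu)=+\infty$ if there is
none. We write $\sigma_{v}$ for the centered semicircular law of variance
$v$. With our normalization, $\chi(\sigma_{1})=\frac{1}{2}\log2\pi e$ and
$\Phi(\sigma_{1})=1$.

Let $X_{1},X_{2},\ldots$ be free, with a common law $\mu$ of mean $0$ and
variance $1$, and put
\[
\chi_{n}=\chi\left(\frac{X_{1}+\cdots+X_{n}}{\sqrt{n}}\right),\quad
\Delta_{n}=\chi_{n+1}-\chi_{n},\quad D(n)=\chi(\sigma_{1})-\chi_{n}.
\]
Artstein, Ball, Barthe and Naor \cite{ABBN} showed that classical entropy
increases along the central limit theorem, and Shlyakhtenko \cite{Sh}
obtained the free counterpart $\Delta_{n}\geq0$. Shlyakhtenko and Tao
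\cite{ST} extended this to the fractional powers $\mu^{\boxplus t}$,
$t\geq1$, of a compactly supported law and settled the case of equality.
They also treated several variables, with an appendix by Jekel on
microstates. Other proofs go through maximal correlation \cite{DY} or
finite free convolution \cite{GSS}. As for the limit, Wang \cite{W} proved
that $D(n)\to0$. Chistyakov and G\"otze \cite{CG13,CG11} found that
$nD(n)\to m_{3}^{2}/6$ under moment assumptions, where $m_{k}$ is the
$k$-th moment of $\mu$.

The aim of this note is to compare the increments $\Delta_{n}$ with one
another, which to our knowledge has not been done before. We prove that,
as soon as $\chi_{n}$ is finite,
\begin{equation}
\Delta_{n}\geq0,\qquad\Delta_{n}\geq\Delta_{n+1},\qquad
\Delta_{n}-\Delta_{n+1}\geq\Delta_{n+1}-\Delta_{n+2}.\label{eq:main}
\end{equation}
All three inequalities are strict unless $\mu$ is semicircular. They come
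from an exact formula, valid for fractional powers as well:
\[
D(t)=\int_{t}^{\infty}\left(1-\frac{t}{s}\right)^{2}K(s)\frac{ds}{s},
\qquad K\geq0,
\]
where $K(s)$ is an explicit integral over the support of
$\mu^{\boxplus s}$. The results of \cite{Sh,ST} on the entropy of powers of
a single law say that $D$ decreases, and we recover them along the way.
The formula is optimal: every linear inequality among finitely many values
of $D$ that holds for all $\mu$ already follows from $K\geq0$. In
particular, the list (\ref{eq:main}) cannot be continued.

We prove two further statements. The function
$t\mapsto\sqrt{t\Phi(\mu^{\boxplus t})}$, shown to be decreasing in
\cite{ST}, is convex. Also, monotonicity has the quantitative form
\[
\Delta_{n}\geq\frac{D(n)\min(1,D(n))}{110\,m_{4}},
\]
in which the quadratic dependence on small $D(n)$ is sharp. Unlike the
classical entropy jump inequality of \cite{BBN}, it assumes no spectral gap.

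We do not use conjugate variables. We write $\chi$ and $\Phi$ as area
integrals over the upper half-plane, by the classical identities of
Littlewood--Paley and Hardy--Stein, and then slice the half-plane along the
boundaries of the subordination domains of Belinschi and Bercovici.
Positivity of $K$ is the Cauchy--Schwarz inequality on one slice.
Subordination was applied to inequalities for free entropy in \cite{BB03},
and \cite{ST} contains a different complex analytic proof of monotonicity.
Our method is confined to identically distributed summands and to one
variable. The proofs occupy Section \ref{sec:free}. In Section
\ref{sec:classical} we show that the last inequality in (\ref{eq:main}) is
false for classical entropy.

\section{Concavity of Free Entropy.\label{sec:free}}

For $z$ in the upper half-plane $\C^{+}$ let
$G_{\nu}(z)=\int(z-x)^{-1}d\nu(x)$. We write $y$ for the imaginary part of
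the variable of integration, and $dA$ for area measure.

Fix $\mu$ of mean $0$ and variance $1$. For real $t\geq1$, the power
$\mu_{t}=\mu^{\boxplus t}$ is the law whose $R$-transform is $tR_{\mu}$
\cite{NS,BB04}; it has variance $t$. Set
\[
D(t)=\tfrac{1}{2}\log(2\pi et)-\chi(\mu_{t}),\qquad
G_{t}=G_{\mu_{t}},\qquad F_{t}=1/G_{t},
\]
and abbreviate $G=G_{1}$, $F=F_{1}$. Let $a<1$ be the largest mass of an atom
of $\mu$, with $a=0$ if there are no atoms, and put $t_{0}=1/(1-a)$. We shall use the
following known facts. The first three are collected in
\cite[Section 2]{H}.

\begin{itemize}
\item[(a)] There is a probability measure $\tau$ with
$F(z)=z-G_{\tau}(z)$ \cite{M}. If $m_{4}<\infty$, then
$\int x^{2}d\tau=m_{4}-1$ (see \cite[Section 3]{CG11}).

\item[(b)] For $t>1$, the function
$H_{t}(z)=tz-(t-1)F(z)=z+(t-1)G_{\tau}(z)$ maps
$\Omega_{t}=\{z\in\C^{+}:\im H_{t}(z)>0\}$ conformally onto $\C^{+}$. Its
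inverse $\omega_{t}$ extends continuously to $\C^{+}\cup\R$, and
$F_{t}=F\circ\omega_{t}$ \cite{BB04,BB05}.

\item[(c)] If $t<t_{0}$, then $\mu_{t}$ has an atom, so that
$\chi(\mu_{t})=-\infty$. If $t>t_{0}$, the continuous extension of $F_{t}$
to $\R$ has no zeros \cite{BB04,BB05}.

\item[(d)] For $t>1$, the function $G_{\tau}\circ\omega_{t}$ is the Cauchy
transform of $\tau\boxplus\sigma_{t-1}$. For any $\nu$, the law
$\nu\boxplus\sigma_{v}$ has a density bounded by $1/(\pi\sqrt{v})$
\cite{Bi}.

\item[(e)] $D(n)\to0$ as $n\to\infty$ along the integers \cite{W}.
\end{itemize}

Put $p(z)=\int|z-x|^{-2}d\tau(x)$ and $T(z)=1+1/p(z)$. Since
$\im F=y(1+p)$, we have
\begin{equation}
\im(F-z)=\frac{\im F}{T},\qquad
\im H_{t}=\left(1-\frac{t}{T}\right)\im F,\qquad
\Omega_{t}=\{T>t\}.\label{eq:T}
\end{equation}
This also holds for $t=1$, where $H_{1}$ is the identity. For $t>1$ we have
$|G_{\tau}|^{2}\leq p<1/(t-1)$ on $\Omega_{t}$, and hence
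\begin{equation}
F_{t}(\zeta)=\zeta-tG_{\tau}(\omega_{t}(\zeta))=\zeta+O(1)
\qquad\textrm{on }\C^{+}\cup\R.\label{eq:F}
\end{equation}
By (c) and (\ref{eq:F}), if $t>t_{0}$ then $G_{t}$ is continuous on
$\C^{+}\cup\R$ and vanishes at infinity. In that case $\mu_{t}$ has a
bounded density, so $\chi(\mu_{t})$ and $\Phi(\mu_{t})$ are finite.

\begin{lem}
\label{lem:area}Let $\nu$ have finite variance, let $v=-\im G_{\nu}$, and put
$k_{h}(y)=y^{2}-(y-h)_{+}^{2}$. Then, as $h\to\infty$,
\begin{equation}
\chi(\nu)=\frac{3}{4}+\frac{1}{2}\log2\pi+\log2h
-\frac{2}{\pi}\int_{\C^{+}}k_{h}(y)|G_{\nu}'|^{2}dA+o(1),\label{eq:chiArea}
\end{equation}
the integral being infinite exactly when $\chi(\nu)=-\infty$. Moreover,
\begin{equation}
\Phi(\nu)=\frac{8}{\pi}\int_{\C^{+}}yv\,|G_{\nu}'|^{2}dA,\label{eq:phiArea}
\end{equation}
and if $\Phi(\nu)<\infty$, then $\Phi(\nu)=\int|G_{\nu}|^{2}d\nu$.
\end{lem}

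\begin{proof}
Let $\hat{\nu}(\xi)=\int e^{-i\xi x}d\nu(x)$, so that
$G_{\nu}'(z)=\int_{0}^{\infty}\xi e^{i\xi z}\hat{\nu}(\xi)d\xi$. Plancherel's
theorem on horizontal lines, together with
$\int_{0}^{\infty}k_{h}(y)e^{-2\xi y}dy=(1-e^{-2h\xi})/(4\xi^{3})$, gives
\[
\frac{2}{\pi}\int_{\C^{+}}k_{h}(y)|G_{\nu}'|^{2}dA
=\int_{0}^{\infty}\frac{1-e^{-2h\xi}}{\xi}|\hat{\nu}(\xi)|^{2}d\xi.
\]
For $0<\varepsilon<2h$, Fubini's theorem gives
\[
\int_{0}^{\infty}\frac{e^{-\varepsilon\xi}-e^{-2h\xi}}{\xi}|\hat{\nu}(\xi)|^{2}d\xi
=\iint\log\frac{|x-x'+2ih|}{|x-x'+i\varepsilon|}\,d\nu(x)d\nu(x').
\]
Let $\varepsilon\downarrow0$ by monotone convergence. Since
$0\leq\log|x-x'+2ih|-\log2h\leq(x-x')^{2}/(8h^{2})$, we obtain
(\ref{eq:chiArea}).

Next let $E(y)=\int v(x+iy)^{3}dx$. The function $v/\pi$ is the Poisson
integral of $\nu$. Thus $\int v\,dx=\pi$, $v\leq1/y$, and the derivatives of
$v$ of order $j$ are $O(v/y^{j})$. The Laplacian of $v^{3}$ is
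$6v|G_{\nu}'|^{2}$, so $E''(y)=6\int v|G_{\nu}'|^{2}dx$. Also $E$ and $yE'$
vanish at infinity. Hence
$E(\varepsilon)=\int_{\varepsilon}^{\infty}(y-\varepsilon)E''(y)dy$. As
$\varepsilon\downarrow0$, the left side tends to $\frac{3\pi}{4}\Phi(\nu)$,
finite or not. This proves (\ref{eq:phiArea}).

Finally, if $\Phi(\nu)<\infty$, then $G_{\nu}$ lies in the Hardy space
$H^{3}$, so $\int_{\R}G_{\nu}^{3}dx=0$. The imaginary part of this identity
is $3\int(\re G_{\nu})^{2}v\,dx=\int v^{3}dx$. Therefore
$\int|G_{\nu}|^{2}d\nu=\frac{4}{3\pi}\int v^{3}dx=\Phi(\nu)$.
\end{proof}

For $s>1$ let $U_{s}=\{x\in\R:\im F_{s}(x)>0\}$. The next lemma expresses an
area integral for $\mu_{t}$ through boundary integrals for the later powers.

\begin{lem}
\label{lem:slice}For $s>1$, the function $G_{s}$ extends analytically across
$U_{s}$. For $t\geq1$ and every Borel function $\psi\geq0$,
\[
\int_{\C^{+}}\psi(y,G_{t})|G_{t}'|^{2}dA
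=\int_{t}^{\infty}\!\!\int_{U_{s}}
\psi\Big(\big(1-\tfrac{t}{s}\big)\im F_{s},G_{s}\Big)
\im F_{s}\,|G_{s}'|^{2}\,dx\,\frac{ds}{s}.
\]
\end{lem}

\begin{proof}
We first show that $z\mapsto(s,x)=(T(z),H_{T(z)}(z))$ is a bijection from
$\C^{+}$ onto $\{(s,x):s>1,\ x\in U_{s}\}$, with inverse $z=\omega_{s}(x)$.
By (b), $(s-1)F_{s}(x)=s\omega_{s}(x)-x$, so $x\in U_{s}$ if and only if
$\omega_{s}(x)\in\C^{+}$. In that case $z=\omega_{s}(x)$ satisfies
$H_{s}(z)=x$ by continuity, and $T(z)=s$ by (\ref{eq:T}). Conversely, suppose
that $T(z)=s$. Then $x=H_{s}(z)$ is real. As $T$ increases strictly along
vertical lines, $z+i\varepsilon\in\Omega_{s}$ for $\varepsilon>0$. Letting
$\varepsilon\downarrow0$ in
$\omega_{s}(H_{s}(z+i\varepsilon))=z+i\varepsilon$ gives $\omega_{s}(x)=z$.

At such a point $z$,
\[
\re H_{s}'(z)=1-(s-1)\re\int\frac{d\tau(w)}{(z-w)^{2}}>1-(s-1)p(z)=0.
\]
So $\omega_{s}$ and $G_{s}$ are analytic near $x$, and
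$G_{s}'(x)=G'(z)/H_{s}'(z)$. Differentiating the relation $x=H_{s}(z)$ gives
$H_{s}'(z)dz=dx+(F(z)-z)ds$. Take the wedge product of the real and imaginary
parts and use (\ref{eq:T}). This shows that our bijection is a
diffeomorphism and that $|H_{s}'|^{2}dA=s^{-1}\im F(z)\,dx\,ds$. Thus
\begin{equation}
|G'(z)|^{2}dA(z)=\im F_{s}(x)\,|G_{s}'(x)|^{2}\,dx\,\frac{ds}{s}.\label{eq:jac}
\end{equation}
The conformal substitution $\zeta=H_{t}(z)$ turns the left side of the
asserted identity into
\[
\int_{\{T>t\}}\psi\Big(\big(1-\tfrac{t}{T}\big)\im F,G\Big)|G'|^{2}dA,
\]
and (\ref{eq:jac}) completes the proof.
\end{proof}

For $s>t_{0}$ define
\[
M(s)=\frac{2}{\pi}\int_{U_{s}}(\im F_{s})^{3}|G_{s}'|^{2}dx\in[0,\infty].
\]
We shall write $G_{s}=re^{-i\theta}$, where $r>0$ and $\theta\in[0,\pi]$ are
continuous on $\C^{+}\cup\R$. On $\R$, the density of $\mu_{s}$ is
$r\sin\theta/\pi$ and $\im F_{s}=\sin\theta/r$. On $U_{s}$ we have
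$|G_{s}'|^{2}=(r')^{2}+r^{2}(\theta')^{2}$.

\begin{lem}
\label{lem:half}For every $s>t_{0}$ we have $M(s)\geq1/2$. The inequality is
strict unless $\mu$ is semicircular.
\end{lem}

\begin{proof}
By (\ref{eq:F}), $\theta(x)\to\pi$ as $x\to-\infty$ and $\theta(x)\to0$ as
$x\to+\infty$. By continuity there is an open interval $I$, possibly
unbounded, on which $0<\theta<\pi$, with $\theta\to\pi$ at its left end and
$\theta\to0$ at its right end. Then $I\subset U_{s}$ and
$\int_{I}\sin^{2}\theta\,|\theta'|dx\geq\int_{0}^{\pi}\sin^{2}\theta\,d\theta=\pi/2$.
By the Cauchy--Schwarz inequality,
\[
\frac{\pi^{2}}{4}\leq\int_{I}r\sin\theta\,dx\cdot
\int_{I}\frac{\sin^{3}\theta}{r}(\theta')^{2}dx
\leq\pi\mu_{s}(I)\cdot\frac{\pi}{2}M(s).
\]
Hence $M(s)\geq1/2$.

Suppose that $M(s)=1/2$. Then $\mu_{s}(I)=1$ and $r'=0$ on $I$. Equality in
the Cauchy--Schwarz inequality makes $|(\cos\theta)'|$ constant on $I$. So
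$\cos\theta$ is an affine function running from $-1$ to $1$, and the density
$r\sin\theta/\pi$ is semicircular. Since $R_{\mu}=R_{\mu_{s}}/s$, the law
$\mu$ is semicircular too.
\end{proof}

These lemmas yield the formula announced in the introduction, with
$K=M-1/2$.

\begin{thm}
\label{thm:main}Let $\mu$ have mean $0$ and variance $1$. Then for all
$t\geq t_{0}$,
\begin{equation}
D(t)=\int_{t}^{\infty}\left(1-\frac{t}{s}\right)^{2}
\left(M(s)-\frac{1}{2}\right)\frac{ds}{s},\label{eq:rep}
\end{equation}
with both sides finite if $t>t_{0}$. Consequently, on $(t_{0},\infty)$ the
function $-D'$ is nonnegative, nonincreasing and convex. Moreover, $\sqrt{D}$
is convex on the half-line where it is finite.
\end{thm}

\begin{proof}
Let $t_{0}\leq t<u$, so that $\chi(\mu_{u})$ is finite, and put
$w(s)=(1-t/s)_{+}^{2}-(1-u/s)_{+}^{2}\geq0$. Apply (\ref{eq:chiArea}) to
$\mu_{u}$ and $\mu_{t}$, use Lemma \ref{lem:slice} with $\psi=k_{h}(y)$, and
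subtract. Since $k_{h}'(y)=2\min(y,h)$, the difference
\[
k_{h}\big((1-t/s)_{+}\im F_{s}\big)-k_{h}\big((1-u/s)_{+}\im F_{s}\big)
\]
is nonnegative and increases to $w(s)(\im F_{s})^{2}$ as $h\to\infty$. By
monotone convergence,
\[
\chi(\mu_{u})-\chi(\mu_{t})=\int_{t}^{\infty}w(s)M(s)\frac{ds}{s}.
\]
Frullani's formula gives $\int_{t}^{\infty}w(s)\,ds/s=\log(u/t)$. Hence
\[
D(t)=D(u)+\int_{t}^{\infty}w(s)\left(M(s)-\frac{1}{2}\right)\frac{ds}{s}.
\]
The integrand is nonnegative by Lemma \ref{lem:half}, and it increases with
$u$. Letting $u\to\infty$ along the integers and using (e), we get
(\ref{eq:rep}).

For fixed $s$ we have $-\partial_{t}(1-t/s)_{+}^{2}=\frac{2}{s}(1-t/s)_{+}$,
which is nonnegative, nonincreasing and convex in $t$. Integrating in $s$
gives the assertion about $-D'$. Finally, (\ref{eq:rep}) says that
$\sqrt{D(t)}$ is the norm of $s\mapsto(1-t/s)_{+}$ in
$L^{2}((M-\frac{1}{2})ds/s)$. Since $(1-t/s)_{+}$ is nonnegative and convex
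in $t$, Minkowski's inequality shows that $\sqrt{D}$ is convex.
\end{proof}

\begin{cor}
\label{cor:main}Let $X_{1},X_{2},\ldots$ be free and identically distributed
with finite variance, and suppose that $\chi_{n}>-\infty$. Then
\begin{gather*}
\chi_{n}\leq\chi_{n+1},\qquad\chi_{n}+\chi_{n+2}\leq2\chi_{n+1},\\
\chi_{n}+3\chi_{n+2}\leq3\chi_{n+1}+\chi_{n+3}.
\end{gather*}
Each inequality is strict unless $X_{1}$ is semicircular.
\end{cor}

\begin{proof}
An affine change of $X_{1}$ adds the same constant to all the $\chi_{j}$, so
we may assume mean $0$ and variance $1$. By (c), $n\geq t_{0}$. Let
$g(t)=(1-t/s)_{+}^{2}$. Since $-g'$ is nonnegative, nonincreasing and convex,
the quantities $g(n)-g(n+1)$, $g(n)-2g(n+1)+g(n+2)$ and
$g(n)-3g(n+1)+3g(n+2)-g(n+3)$ are nonnegative for every $s$. They are
positive for $n<s<n+1$. Now apply (\ref{eq:rep}) and Lemma \ref{lem:half}.
\end{proof}

We next show that Theorem \ref{thm:main} accounts for all linear inequalities
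between values of $D$.

\begin{thm}
\label{thm:optimal}Let $t_{1},\ldots,t_{k}\geq1$ and
$\alpha_{1},\ldots,\alpha_{k}\in\R$. Then $\sum_{j}\alpha_{j}D(t_{j})\geq0$
for every $\mu$ of mean $0$, variance $1$ and finite free entropy if and only
if
\[
\sum_{j}\alpha_{j}(1-t_{j}/s)_{+}^{2}\geq0\qquad\textrm{for all }s>1.
\]
If this condition fails, then $\sum_{j}\alpha_{j}D(t_{j})$ is unbounded below,
even among compactly supported laws with bounded density.
\end{thm}

\begin{proof}
Finite entropy forces $t_{0}=1$, so sufficiency follows from (\ref{eq:rep}).

For the converse we need the following form of Voiculescu's computation of
free entropy dimension \cite{V94}: if $\nu$ has compact support, then
\begin{equation}
\lim_{\varepsilon\downarrow0}
\frac{\chi(\nu\boxplus\sigma_{\varepsilon^{2}})}{\log\varepsilon}
=\sum_{x}\nu(\{x\})^{2}.\label{eq:dim}
\end{equation}
Here is a proof. By the density bound in (d), replacing $\log|x-x'|$ with
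$\log(|x-x'|+5\varepsilon)$ changes
$\chi(\nu\boxplus\sigma_{\varepsilon^{2}})$ by $O(1)$. A semicircular variable
of variance $\varepsilon^{2}$ has norm $2\varepsilon$, so the quantile
functions of $\nu$ and $\nu\boxplus\sigma_{\varepsilon^{2}}$ differ by at most
$2\varepsilon$. It follows that
\[
\chi(\nu\boxplus\sigma_{\varepsilon^{2}})
=\iint\log(|x-x'|+5\varepsilon)\,d\nu(x)d\nu(x')+O(1),
\]
and dominated convergence gives (\ref{eq:dim}).

Let $\pi_{\lambda}$ be the free Poisson law of rate $\lambda$. Its only
possible atom is at $0$ and has mass $(1-\lambda)_{+}$. Fix $s>1$ and take for
$\mu$ the law $\pi_{1/s}\boxplus\sigma_{\varepsilon^{2}}$, centered and
rescaled to variance $1$. Then
\[
D(t)=\tfrac{1}{2}\log\big(2\pi et(s^{-1}+\varepsilon^{2})\big)
-\chi(\pi_{t/s}\boxplus\sigma_{t\varepsilon^{2}}).
\]
By (\ref{eq:dim}), $D(t)/|\log\varepsilon|\to(1-t/s)_{+}^{2}$ for each
$t\geq1$, and the theorem follows.
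\end{proof}

For example, when $s=4$ the values of $16(1-n/s)_{+}^{2}$ at $n=1,\ldots,5$
are $9,4,1,0,0$, and their fourth difference is $-1$. So
$D(1)-4D(2)+6D(3)-4D(4)+D(5)$ can be negative, and (\ref{eq:main}) has no
analog of the next order.

The same slicing applies to the free Fisher information.

\begin{thm}
\label{thm:fisher}The function $t\mapsto\sqrt{t\Phi(\mu_{t})}$ is convex and
nonincreasing on the half-line where it is finite. In particular, the sequence
$\Phi((X_{1}+\cdots+X_{n})/\sqrt{n})$ is convex from its first finite term on.
\end{thm}

\begin{proof}
Put $\varphi(t)=\Phi(\mu_{t})$, which is infinite for $t<t_{0}$. For $s>t_{0}$
let
\[
L(s)=\frac{2}{\pi}\int_{U_{s}}\frac{\sin^{3}\theta}{r}|G_{s}'|^{2}dx.
\]
By (\ref{eq:phiArea}) and Lemma \ref{lem:slice},
$\varphi(t)=4\int_{t}^{\infty}(1-t/s)L(s)\,ds/s$ for $t\geq t_{0}$. Thus
$\varphi$ is nonincreasing and $\varphi(t)\to\varphi(t_{0})$ as
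$t\downarrow t_{0}$, so it suffices to work on $(t_{0},\infty)$. There
$\varphi$ is finite, $\varphi'$ is locally absolutely continuous, and
$\varphi''=4L/t^{2}$ almost everywhere. Write $G_{t}=re^{-i\theta}$. Another
application of Lemma \ref{lem:slice} gives
\begin{equation}
\varphi(t)-t\varphi'(t)=4\int_{t}^{\infty}L(s)\frac{ds}{s}
=\frac{8}{\pi}\int_{\C^{+}}\sin^{2}\theta\,|G_{t}'|^{2}dA.\label{eq:first}
\end{equation}

Let $b$ be a smooth function, compactly supported in $(0,\pi)$, with
$0\leq b\leq\sin^{2}$. The $C^{1}$ form
$(r-\varepsilon)_{+}^{2}b(\theta)d\theta$ has compact support in
$\C^{+}\cup\R$. This support meets $\R$ only inside $U_{t}$, where $G_{t}$ is
analytic. Since $r\,dr\wedge d\theta=-|G_{t}'|^{2}dA$, Stokes' theorem gives
\[
2\int_{\C^{+}}(1-\varepsilon/r)_{+}\,b(\theta)|G_{t}'|^{2}dA
\leq\int_{U_{t}}r^{2}\sin^{2}\theta\,|\theta'|\,dx.
\]
Let $\varepsilon\downarrow0$ and $b\uparrow\sin^{2}$. Using (\ref{eq:first}),
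the Cauchy--Schwarz inequality and the last assertion of Lemma
\ref{lem:area}, we find that for almost every $t$,
\begin{align*}
(\varphi-t\varphi')^{2}
&\leq\frac{16}{\pi^{2}}\int_{U_{t}}r^{3}\sin\theta\,dx\cdot
\int_{U_{t}}r\sin^{3}\theta\,(\theta')^{2}dx\\
&\leq\frac{16}{\pi^{2}}\cdot\pi\varphi\cdot\frac{\pi}{2}L
=2t^{2}\varphi\varphi''.
\end{align*}
For $J=t\varphi$ this reads $2JJ''\geq(J')^{2}$, so $\sqrt{J}$ is convex.
Since $\varphi$ is nonincreasing, $\sqrt{J}=O(\sqrt{t})$ at infinity. A convex
function with this growth is nonincreasing.
\end{proof}

To bound $\Delta_{n}$ from below we shall combine convexity of $D$ with a
non-asymptotic rate of convergence. We use Voiculescu's inequalities
\cite{V93,V98}
\begin{equation}
\Phi(\nu)\int x^{2}d\nu\geq1,\qquad
\chi(\nu)\geq\frac{1}{2}\log\frac{2\pi e}{\Phi(\nu)}.\label{eq:voi}
\end{equation}
They pass from compactly supported laws to laws of finite variance by
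truncating the density.

\begin{lem}
\label{lem:rate}Suppose that $m_{4}<\infty$, $t>t_{0}$ and
$t-1\geq100m_{4}$. Then
\[
2D(t)\leq t\Phi(\mu_{t})-1\leq\frac{16m_{4}}{t-1}.
\]
\end{lem}

\begin{proof}
The first inequality follows from (\ref{eq:voi}). For the second, let
$\rho=\tau\boxplus\sigma_{t-1}$ and $g=G_{\rho}=G_{\tau}\circ\omega_{t}$. On
$\R$ put $P=t|G_{t}|^{2}$ and $Q=(t-1)|g|^{2}$; recall that $Q\leq1$. By
(\ref{eq:F}), the density of $\rho$ is $\im F_{t}/(\pi t)$, so that
$d\mu_{t}=P\,d\rho$. Hence $\int P\,d\rho=1$, and Lemma \ref{lem:area} gives
\[
t\Phi(\mu_{t})-1=\int P^{2}d\rho-1=\int(P-1)^{2}d\rho.
\]

Let $\kappa=\sqrt{m_{4}/(t-1)}\leq1/10$. For $z\in\Omega_{t}$,
\[
|zG_{\tau}(z)-1|=\left|\int\frac{x\,d\tau(x)}{z-x}\right|
\leq\sqrt{(m_{4}-1)p(z)}\leq\kappa.
\]
Since $F_{t}=\omega_{t}-g$ and $|g|^{2}\leq1/(t-1)\leq\kappa^{2}$, we get
$|gF_{t}-1|\leq\kappa+\kappa^{2}$ on $\C^{+}$, and by continuity on $\R$.
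Therefore $P/Q=\frac{t}{t-1}|gF_{t}|^{-2}$ lies in $[1-3\kappa,1+3\kappa]$,
and $|P-Q|\leq3\kappa$.

The second moment of $\rho$ is $m_{4}+t-2$. By Lemma \ref{lem:area} and
(\ref{eq:voi}),
\[
\int(1-Q)^{2}d\rho\leq\int(1-Q)d\rho=1-(t-1)\Phi(\rho)
\leq\frac{m_{4}-1}{m_{4}+t-2}\leq\kappa^{2}.
\]
Thus $\Vert P-1\Vert_{L^{2}(\rho)}\leq4\kappa$, as required.
\end{proof}

\begin{thm}
\label{thm:jump}Let $\mu$ have mean $0$, variance $1$ and finite fourth
moment. If $\chi_{n}>-\infty$, then
\[
\chi_{n+1}-\chi_{n}\geq\frac{D(n)\min(1,D(n))}{110\,m_{4}}.
\]
\end{thm}

\begin{proof}
We may assume that $d=\min(1,D(n))$ is positive. Let $N=100m_{4}/d$. Lemma
\ref{lem:rate} applies at $t=n+N$ and gives
$D(n+N)\leq8m_{4}/N\leq0.08\,D(n)$. Since $D$ is convex and $N\geq1$,
\[
D(n)-D(n+1)\geq\frac{D(n)-D(n+N)}{N}\geq\frac{0.92\,D(n)\,d}{100\,m_{4}},
\]
which implies the claim.
\end{proof}

If $\mu$ has compact support and $m_{3}\neq0$, then
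$D(n)\sim m_{3}^{2}/(6n)$ by \cite{CG13}. Because $\Delta_{n}$ decreases, the
monotone density theorem now gives $\Delta_{n}\sim m_{3}^{2}/(6n^{2})$. So
$\Delta_{n}$ is of order $D(n)^{2}$, and the exponent in Theorem
\ref{thm:jump} cannot be lowered.

\section{A Comparison with the Classical Case.\label{sec:classical}}

Let $X_{1},X_{2},\ldots$ now be classically independent copies of a variable
$X$, and let $h_{n}$ be the differential entropy of
$(X_{1}+\cdots+X_{n})/\sqrt{n}$. Yu \cite{Y} proved that the entropy deficit
is completely monotone for gamma and inverse Gaussian variables, and asked how
generally this holds. The following example, built on the standard use of
power sums to construct sets with distinct triple sums, shows that the
classical pattern can break down at the third difference.

\begin{lem}
There is a bounded random variable $X$ with a bounded density for which
$h_{1}+3h_{3}>3h_{2}+h_{4}$.
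\end{lem}

\begin{proof}
Let $q>3$ be a prime and let $\xi$ be uniform on $\mathbb{Z}/q\mathbb{Z}$. For
$j=1,2,3$ let $a_{j}\in\{0,\ldots,q-1\}$ represent $\xi^{j}$. Put
\[
A=a_{1}+4qa_{2}+(4q)^{2}a_{3},\qquad X=A+U,
\]
where $U$ is uniform on $[0,1/4]$ and independent of $\xi$. Let $H_{n}$ be the
Shannon entropy of the sum of $n$ independent copies of $A$. For $n\leq4$ the
copies of $U$ add up to less than $1$ almost surely. Hence $h_{n}-H_{n}$ does
not depend on $q$.

For $n\leq4$ no carries occur in base $4q$. So the sum of $n$ copies of $A$
takes at most $(4q)^{3}$ values, and it determines the first three power sums
of $\xi_{1},\ldots,\xi_{n}$. If $n\leq3$, Newton's identities recover
$\xi_{1},\ldots,\xi_{n}$ from these up to order, and therefore
$n\log q-\log n!\leq H_{n}\leq n\log q$. Also $H_{3}\leq H_{4}\leq3\log4q$. We
conclude that $h_{n}=\min(n,3)\log q+O(1)$ for $n\leq4$. Thus
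\[
h_{1}+3h_{3}-3h_{2}-h_{4}=\log q+O(1),
\]
which is positive for large $q$.
\end{proof}

The third inequality of Corollary \ref{cor:main} therefore depends on
freeness, whereas the first holds in both theories. We do not know whether the
second, concavity in $n$, holds for classical entropy, or for the free entropy
of several variables.

\end{document}
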